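# Exact recovery with more than $\sqrt n$ classes in the Stochastic Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact recovery in the *stochastic block model* (SBM) is well understood when the $n$ vertices fall into few classes. We study it when the number $Q$ of classes may be as large as $o(n/\log n)$, so that classes may be much smaller than $\sqrt n$. For the affiliation (planted partition) model, we find the sharp information-theoretic threshold over this whole range. For a general connectivity matrix with comparable entries, we show that above the single-vertex oracle threshold all errors can be confined to $O(Q^2/n)$ classes. This is optimal up to a factor $\log^2n$. In particular, the oracle threshold does not govern exact recovery in general once $Q\ge C\sqrt n\log n$.

## 1. Introduction

Large networks often split into many small groups. In the stochastic block model of Holland, Laskey and Leinhardt (1983), this corresponds to a number $Q$ of classes growing with the number $n$ of vertices. *Exact recovery* asks for the whole partition, with probability tending to one. Earlier work can be sorted by the growth of $Q$.

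1. *$Q$ is fixed.* The threshold was found by Abbe, Bandeira and Hall (2016) and Mossel, Neeman and Sly (2016) for two classes, and by Abbe and Sandon (2015) in general; see also Zhou and Li (2018). It is the point where an *oracle*, who knows all labels but one, errs on the last one with probability about $1/n$.
2. *$Q$ grows slowly.* Agarwal et al. (2015) and Guo, Fang and Lu (2026) study logarithmically many classes in the affiliation model. The minimax rate of Zhang and Zhou (2016) gives its threshold for $Q=n^{o(1)}$.
3. *$Q$ grows polynomially.* Chen and Xu (2016) locate the threshold of the affiliation model up to constant factors. Gösgens and Dreveton (2025) give sufficient conditions for very small classes. Hajek, Wu and Xu (2017) obtain sharp constants for a single hidden class.

The phase transition for classes of sublinear size is listed as an open problem in the survey of Abbe (2018). We address its information-theoretic part, with emphasis on classes smaller than $\sqrt n$, for which we know of no sharp threshold.

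Our starting point is the argument by which Celisse, Daudin and Pierre (2012, Theorem 3.1) prove posterior concentration for fixed parameters. They sum likelihood ratios over all competing label vectors, and show that a competitor which is wrong on $r$ vertices changes at least a constant times $nr$ edge probabilities. This cost exceeds the entropy of the competitors. With polynomially many classes, cost and entropy have the same order, so the comparison has to be made with the right constant. We do so by combining their scheme with a converse bound from channel coding.

Section 2 introduces the model and the oracle. Section 3 treats general connectivity matrices, and Section 4 the affiliation model. Section 5 lists remaining questions. The two longer proofs are in the appendices.

## 2. Model definition and oracle error

### 2.1. Stochastic Block Model (SBM)

The labels $Z_1,\dots,Z_n$ are i.i.d. with law $\alpha$ on $\{1,\dots,Q\}$, where $Q\ge2$. Given $Z$, the edges $X_{ij}=X_{ji}$, $i<j$, are independent Bernoulli variables with parameters $\pi_{Z_iZ_j}$, where $\pi$ is symmetric. The parameters are known and may depend on $n$. Set
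$$s=n/Q,\qquad L=\log n,\qquad \mathrm{Err}(z,z')=\min_\sigma\#\{i:z_i'\ne\sigma(z_i)\},$$
where $\sigma$ ranges over permutations. Exact recovery is *possible* if some estimator $\widehat Z$ has $\mathrm{Err}(Z,\widehat Z)=0$ with probability tending to one (w.h.p.).

We identify $p\in[0,1]$ with the law $p(1)=p$, $p(0)=1-p$. For two laws, let $h(P,P')=\frac12\sum(\sqrt P-\sqrt{P'})^2$. Then $1-h$ is the *affinity* $\sum\sqrt{PP'}$, and $\sum\min(P,P')\ge\frac12(1-h)^2$.

We use the following case of the inequality of Finner (1992). If $F_i\ge0$ depends only on the edges at vertex $i$, then
$$\mathbb E\Big[\prod_iF_i\,\Big|\,Z\Big]\le\prod_i\mathbb E[F_i^2\mid Z]^{1/2}.\tag{1}$$

### 2.2. Assumptions

**Assumption (A1).** $s/\log n\to\infty$.

This is the only restriction on the number of classes.

**Assumption (A2).** There is a constant $\gamma>0$ with $\gamma/Q\le\alpha_a\le1/(\gamma Q)$ for all $a$.

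Let $\delta=(L/s)^{1/3}$. A label vector is *typical* if each class $a$ has between $(1-\delta)n\alpha_a$ and $(1+\delta)n\alpha_a$ vertices. Under (A1) and (A2), Chernoff's bound shows that $Z$ is typical with probability $1-O(n^{-10})$.

**Assumption (A3).** There are a constant $\zeta>0$ and $\rho_n\in(0,1]$ with $\zeta\rho_n\le\pi_{ab}\le(1-\zeta)\rho_n$ for all $a,b$.

Under (A3), the likelihood ratios of a single edge are bounded. No condition of rank or assortativity is imposed. This assumption is not used in Section 4.

Inequalities are meant for large $n$. The letter $C$ denotes constants that may change from line to line.

### 2.3. Oracle error

Let $e_n$ be the Bayes error for estimating $Z_1$ from $X$ and $Z_2,\dots,Z_n$. Let $e(a)$ be the error of the Bayes rule given $Z_1=a$, and let $P_a$ be the law of $(Z_j,X_{1j})_{j\ge2}$ given $Z_1=a$. The affinity of $P_a$ and $P_b$ is $(1-d(a,b)/n)^{n-1}$, where
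$$d(a,b)=\sum_ln\alpha_l\,h(\pi_{al},\pi_{bl}).$$

Nonnegative numbers satisfy $\sum_a\min(w_a,\max_{b\ne a}w_b)\le2(\sum_aw_a-\max_aw_a)$. Taking $w_a=\alpha_aP_a$ gives
$$\sum_a\alpha_a\,\mathbb E_a\min\Big(1,\max_{b\ne a}\frac{P_b}{P_a}\Big)\le2\gamma^{-2}e_n.\tag{2}$$

Our general results assume that, for a constant $\varepsilon\in(0,1)$,
$$Q\,e_n\le n^{-\varepsilon}.\tag{3}$$
Roughly, the oracle makes fewer errors on the whole graph than there are vertices in one class. Since $e(a)+e(b)\ge\sum\min(P_a,P_b)$, condition (3) implies
$$\sum_ae(a)\le n^{-\varepsilon}/\gamma,\qquad d(a,b)\ge\varepsilon L/3\quad(a\ne b).\tag{4}$$

**Proposition 2.1.** *Under (A1) and (A2), every estimator satisfies $\mathbb E\,\mathrm{Err}(Z,\widehat Z)\ge ne_n/4-o(1)$.*

*Proof.* Let the oracle give vertex $i$ the most frequent true label among the other members of its estimated class. In an estimated class with $r$ vertices outside the most frequent label, this rule errs at most $3r$ times, unless the class is a singleton. If $Z$ is typical, each singleton forces a misclassified vertex in the true class paired with it by the optimal permutation. The rule therefore errs at most $4\,\mathrm{Err}$ times, while its expected number of errors is at least $ne_n$. ∎

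## 3. Recovery in the general SBM

### 3.1. Distance between label vectors

For label vectors $z,z'$, set
$$D=D(z,z')=\sum_{i,j=1}^nh(\pi_{z_iz_j},\pi_{z_i'z_j'}).$$
Let $N_{ab}=\#\{i:z_i=a,\ z_i'=b\}$, with margins $N_a$ and $N_b'$.

Fix $f\in(0,1/10]$. The pair $(a,b)$ is *matched* if $N_{ab}\ge(1-f)\max(N_a,N_b')$, and we then write $b=\sigma(a)$. The partial map $\sigma$ is injective. Let $T$ be the number of unmatched classes of $z$, which is also that of $z'$. Let $r\ge\mathrm{Err}(z,z')$ be the number of vertices for which $(z_i,z_i')$ is not matched. For matched $a$, define
$$\Delta_a=\sum_jh(\pi_{az_j},\pi_{\sigma(a)z_j'}),\qquad\text{so that}\qquad\sum_aN_{a\sigma(a)}\Delta_a\le D.\tag{5}$$

For a subset $G$ of a class of $z'$, let $v_G=|G|^{-2}\sum_{i,j\in G}d(z_i,z_j)$. For a subset of a class of $z$, define $v_G$ in the same way from the labels $z'$. The next result plays the role of the counting bound of Celisse, Daudin and Pierre.

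**Proposition 3.1.** *Assume (A1), (A2) and (3), and let $z,z'$ be typical. Summing over the classes $G$ of both vectors,*
$$\sum_G|G|v_G\le3D,\qquad r+sT\le\frac{CD}{fL},$$
*where $C$ does not depend on $f$.*

*Proof.* For real families $(A_i)$ and $(B_j)$ with means $\bar A$ and $\bar B$,
$$\sum_{i,j}(A_i-B_j)^2\ge\sum_{i,j}\big[(A_i-\bar A)^2+(B_j-\bar B)^2\big].\tag{6}$$
On a rectangle $\{i:z_i'=b\}\times\{j:z_j=l\}$, the law $\pi_{z_iz_j}$ depends only on $i$, and $\pi_{z_i'z_j'}$ depends only on $j$. Apply (6) to their square roots and sum over the rectangles. This gives $D\ge\frac{1-\delta}2\sum_G|G|v_G$.

Call *defect* of a class the number of its vertices outside a fixed most frequent label of the other vector. By (4), $|G|v_G$ is at least $\varepsilon L/3$ times the defect of $G$. The defects therefore sum to at most $CD/L$.

Let $a$ be unmatched, and let $b$ be the most frequent label in it. One of the following holds:

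- the defect of $a$ exceeds $fN_a$;
- at least $N_a/2$ vertices of $a$ belong to the defect of $b$;
- $a$ is the most frequent label in $b$, and the defect of $b$ exceeds $fN_b'$.

Each defect is charged at most twice, so $fsT\le CD/L$. Finally, a vertex counted by $r$ lies in an unmatched class or in a defect. ∎

### 3.2. Main asymptotic result

**Theorem 3.2.** *Assume (A1)–(A3) and (3). Let $Z'$ be drawn from the posterior law of $Z$ given $X$. For every $\xi\in(0,1)$ there is a constant $C$ such that, w.h.p.,*
$$D(Z,Z')\le C(Q+n^{1+\xi}e_n)L,\qquad \mathrm{Err}(Z,Z')\le C(Q+n^{1+\xi}e_n).$$

The proof is given in Appendix A.

By Proposition 2.1, the second term cannot be improved beyond the factor $n^\xi$ in expectation. The first term pays for the unknown correspondence between groups of vertices and labels. When $Q\ge\sqrt n$, taking $\xi=\varepsilon$ shows that the first term dominates, so there are $O(Q)$ errors.

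### 3.3. Exact recovery outside a few classes

Above the oracle threshold, the remaining errors can be localized. The refinement by sample splitting is in the spirit of Gao et al. (2017).

**Theorem 3.3.** *Assume (A1)–(A3) and $e_n\le n^{-1-\varepsilon}$. There is an estimator $\widehat Z$ such that, w.h.p., for some permutation $\sigma$, the equality $\widehat Z_i=\sigma(Z_i)$ holds for every vertex outside at most $CQ^2/n$ true classes.*

*Proof.* Let $J\ge4$ be a large constant. Split the vertices into sets $U_1,\dots,U_J$ of equal sizes up to rounding, and let $n'=n-|U_g|$.

First we show that $e_{n'}\le n^{-1-\varepsilon/2}$. If the oracle on $n'$ vertices errs under $a$, some $b$ has likelihood ratio at least $\gamma^2$ against $a$. By the affinity bound, labels with $d(a,b)>8L$ do so with total probability $O(n^{-3})$. If a closer label does so, add $n-n'$ independent observations. The conditional mean of $\min(1,P_b/P_a)$ is then at least
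$$\tfrac12\gamma^2(1-8L/n)^{2(n-n')}\ge\tfrac12\gamma^2n^{-33/J}.$$
By (2), $e_{n'}\le Cn^{33/J}e_n+O(n^{-3})$, which is enough for large $J$.

Second, draw $Z^g$ from the posterior of the graph outside $U_g$. By Theorem 3.2 with $\xi=\varepsilon/2$, its distance $D$ to the truth is w.h.p. at most $CQL$. Let $\sigma_g$ be the corresponding matching, with $f=1/10$. Call a true class $a$ *regular* if, for every $g$, it is matched and $\Delta_a\le\vartheta L$, where $\vartheta>0$ is a small constant. By Proposition 3.1 and (5), at most $C_\vartheta Q/s=C_\vartheta Q^2/n$ classes are irregular.

Third, label each $i\in U_g$ by the oracle rule, using $Z^g$ in place of the true labels outside $U_g$. Let $e_b^g$ be the probability that this rule fails to return $b$ when the edges have laws $\pi_{bZ_j^g}$. Since $Z^g$ has the prior law, $\sum_b\alpha_be_b^g$ has mean at most $e_{n'}$. It is therefore w.h.p. at most $n^{-1-\varepsilon/3}$.

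Given $Z$, the edges at $i$ are independent of $Z^g$. Under (A3), two edge laws satisfy $\sum P'(P/P')^k\le1+C_kh(P,P')$. By Hölder's inequality, a vertex of a regular class $a$ fails to receive $\sigma_g(a)$ with conditional probability at most $n^{C_k\vartheta}(e^g_{\sigma_g(a)})^{1-1/k}$. By (A2) and Jensen's inequality, the expected number of such failures is at most
$$Cn^{1+C_k\vartheta-(1+\varepsilon/3)(1-1/k)}.$$
This tends to zero if $k$ is chosen large and then $\vartheta$ small.

Finally, rename each label of $Z^g$ by the most frequent label of $Z^1$ among its vertices outside $U_1\cup U_g$. The true classes are w.h.p. evenly spread over the sets $U_g$, so this sends $\sigma_g(a)$ to $\sigma_1(a)$ for every regular $a$. ∎

### 3.4. Optimality

The exceptional classes of Theorem 3.3 can appear only when $Q$ is at least of order $\sqrt n$. Slightly beyond this point they are unavoidable. The construction embeds into the SBM the known difficulty of clustering in high dimension (see Ndaoud, 2022).

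**Theorem 3.4.** *There are constants $C,c>0$ with the following property. If (A1) holds and $Q\ge C\sqrt n\log n$, there is an SBM satisfying (A2), (A3) and $e_n\le n^{-10}$ in which every estimator has*
$$\mathbb P\big[\mathrm{Err}(Z,\widehat Z)\ge cQ/\log^2n\big]\ge1/8.$$

Classes have $O(s)$ vertices, so these errors involve a number of classes of order at least $Q^2/(n\log^2n)$.

*Proof.* Take $\alpha$ uniform. Let $m=\lceil C_0sL^2\rceil$ with $C_0$ large, and let $\mu^2=12L/(ms)$. A *module* consists of two hub classes, indexed by a sign $\tau$, and $m$ pairs of classes $(k,\omega)$, with $k\le m$ and $\omega=\pm1$. Form $\lfloor Q/(2m+2)\rfloor\ge1$ disjoint modules, and define $\pi$ as follows:

- $\pi=3/4$ on the diagonal and between the two hubs of a module;
- $\pi=(1+\mu\tau\omega)/2$ between hub $\tau$ and class $(k,\omega)$ of the same module;
- $\pi=1/2$ elsewhere.

The two hubs of a module are at distance $d=2ms(1-\sqrt{1-\mu^2})\ge12L$. Any other two classes are at distance at least $s/C$. The union bound gives $e_n\le n^{-10}$.

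Condition on the labels up to their signs. W.h.p. each pair of classes has between $s$ and $4s$ vertices. Fix two hub vertices $i,j$ of one module. Reveal all labels, with two exceptions: the sign $\tau$ of $i$ is hidden, and the signs in pair $k$ of this module are revealed only after multiplication by a hidden uniform sign $\omega_k$. Then $\tau,\omega_1,\dots,\omega_m$ remain independent and uniform.

Only edges between the hubs and the pairs of this module depend on the hidden signs. For pair $k$, let $A_{\tau\omega_k}$ be the law of its edges to $i$, and $B_{\omega_k}$ the law of its edges to the other hub vertices. Given $\tau$, the pairs are independent, with laws
$$M_\tau=\tfrac12(A_\tau\otimes B_++A_{-\tau}\otimes B_-).$$
Put $\chi(P,P')=\sum(P-P')^2/(P+P')$, so that $2h\le\chi\le4h$. Both $M_+-M_-$ and $M_++M_-$ factorize, which gives $\chi(M_+,M_-)=\frac12\chi(A_+,A_-)\chi(B_+,B_-)$. Hence
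$$h(M_+,M_-)\le4\cdot4s\mu^2\cdot16s^2\mu^2.$$
The sum over the $m$ pairs is $O(sL^2/m)$, which is at most $1/8$ for large $C_0$. The laws of the data under $\tau=\pm1$ are thus at total variation distance at most $1/2$.

Every estimator therefore decides wrongly whether $Z_i=Z_j$ with probability at least $1/4$. So, with conditional probability at least $1/7$, it is wrong on at least one eighth of all such pairs $\{i,j\}$. Their number has order $s^2Q/m$. Each wrong pair contains a misclassified vertex, and each vertex lies in at most $4s$ pairs. This gives $\mathrm{Err}\ge cQ/L^2$. ∎

## 4. Exact recovery in the affiliation model

In the affiliation model, $\alpha$ is uniform, $\pi_{aa}=p$, and $\pi_{ab}=q$ for $a\ne b$. All labels play the same role, so the obstruction of Theorem 3.4 is absent. For $0<t<1$, set
$$c_t(p,q)=1-p^tq^{1-t}-(1-p)^t(1-q)^{1-t},$$
and let
$$\Theta_n=\sup_{1/2\le t<1}\frac{(n/Q)\,c_t(p,q)}{t\log n+(1-t)\log Q}.$$

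**Theorem 4.1.** *Assume (A1), and let $p,q\in[0,1]$ depend arbitrarily on $n$. If $\liminf\Theta_n>1$, exact recovery is possible. If $\limsup\Theta_n<1$, every estimator recovers the partition with probability tending to zero.*

The proof is given in Appendix B.

**Example 1.** Let $Q=n^{\chi+o(1)}$, $p=AL/s$ and $q=BL/s$, with $A,B,\chi$ constant. The threshold is
$$\sup_{1/2\le t<1}\frac{tA+(1-t)B-A^tB^{1-t}}{t+(1-t)\chi}=1.$$
For $\chi=0$ this is the known condition $(\sqrt A-\sqrt B)^2=1$. For $\chi>0$, the choice $t=1/2$ shows that $(\sqrt A-\sqrt B)^2>1+\chi$ is sufficient. It is not always necessary: when $B=0$, the threshold is $A=1$ for every $\chi$.

## 5. Conclusion

The exact recovery threshold of the affiliation model is now determined whenever the classes are much larger than $\log n$. For general matrices satisfying (A3), the oracle condition guarantees exact recovery outside $O(Q^2/n)$ classes, and this number is optimal up to a factor $\log^2n$.

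We have not closed this logarithmic gap or removed (A3) from Section 3. Our estimators use the parameters and do not run in polynomial time, so the computational part of Abbe's question is not addressed.

## Appendix A. Proof of Theorem 3.2

### A.1. Preliminaries

In Sections A.1, A.3 and A.6, the constant $C$ depends only on $\gamma,\zeta,\varepsilon$. The small constants $f$ and $\eta$ are chosen in Section A.5.

A *profile* is a positive function on $\{1,\dots,Q\}\times\{0,1\}$. Label $a$ has profile $\lambda_a(l,x)=\pi_{al}(x)$. Write
$$\langle F\rangle=\sum_{l,x}n\alpha_lF(l,x),\qquad\|w\|^2=\langle\lambda_1w^2\rangle,$$
$$d(F,G)=\tfrac12\langle(\sqrt F-\sqrt G)^2\rangle,\qquad \mathrm{KL}(F,G)=\langle F\log(F/G)-F+G\rangle.$$
For profiles within a constant factor of $\lambda_1$, the quantities $d(F,G)$, $\mathrm{KL}(F,G)$ and $\|\log F-\log G\|^2$ agree up to constant factors. By (A3), this applies on the box of *centres*
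$$\mathcal K=\{c:\min_a\lambda_a\le c\le\max_a\lambda_a\}.$$

Let $K_a=-\log(e(a)+n^{-\varepsilon}/Q)-\varepsilon L/2$. By (4),
$$\sum_ae^{-K_a}\le Cn^{-\varepsilon/2},\qquad\varepsilon L/3\le K_a\le2L.\tag{7}$$

Fix a large constant $\nu$. For $c\in\mathcal K$, let $R=R(a,c)$ minimize the strictly convex function
$$\mathrm{KL}(R,c)+\mathrm{KL}(R,\lambda_a)+\nu\,(\mathrm{KL}(R,\lambda_a)-K_a)_+.$$
The optimality condition gives $R=\lambda_a^tc^{1-t}\in\mathcal K$, where $t=\frac{1+\mu}{2+\mu}$ for some $\mu\in[0,\nu]$. Moreover,
$$\mu>0\Rightarrow \mathrm{KL}(R,\lambda_a)\ge K_a,\qquad\mu<\nu\Rightarrow \mathrm{KL}(R,\lambda_a)\le K_a.$$

Define the *energy*
$$\mathcal E(a,c)=\tfrac12\mathrm{KL}(R,\lambda_a)+\tfrac12\mathrm{KL}(R,c)=d(\lambda_a,c)+\mathrm{KL}(R,\sqrt{\lambda_ac}).$$
Since $\mathrm{KL}(R,\lambda_a)\le C(1-t)^2d(\lambda_a,c)$, we can choose $\nu$ so that $\mu=\nu$ implies $\mathcal E(a,c)>2L$.

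To the pair $(a,c)$ we also attach
$$u=(t-\tfrac12)\log(\lambda_a/c),\qquad\varphi=\sqrt{\lambda_a}\,e^u=R/\sqrt c,\qquad\theta=\langle(R-\lambda_a)u\rangle.$$
Expanding the square gives
$$\tfrac12\langle(\varphi-\sqrt c)^2\rangle-\tfrac12\langle\lambda_a(e^{2u}-1-2u)\rangle+\theta=\mathcal E(a,c).\tag{8}$$

The following two lemmas are proved in Section A.6. The first says that energy exceeds entropy.

**Lemma A.1.** *With $\kappa=\varepsilon/16$,*
$$\sup_{c\in\mathcal K}\sum_ae^{-(1-\kappa)\mathcal E(a,c)}\le n^{o(1)}.$$

**Lemma A.2.** *For each $\eta>0$ there is $\mathcal C\subset\mathcal K$, with $|\mathcal C|\le n^{C_\eta}$, that has the following property. For any labels $a_1,\dots,a_m$, with $v=m^{-2}\sum_{i,j}d(a_i,a_j)$, some $c\in\mathcal C$ satisfies*
$$\frac1m\sum_id(\lambda_{a_i},c)\le Cv,\qquad\Big\langle\Big(\frac1m\sum_i\varphi(a_i,c)-\sqrt c\Big)^2\Big\rangle\le\eta v.$$

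### A.2. Good label vectors

Given $z$ and a function $w$, define the centred sum
$$Y_i(w)=\sum_{j\ne i}\Big[w(z_j,X_{ij})-\sum_x\pi_{z_iz_j}(x)w(z_j,x)\Big].$$
Set $\beta=\xi/8$ and $m_0=1+n^{1+\xi}e_n$. We call $z$ *good* for $X$ if it is typical and satisfies two conditions.

- **(G1)** For every $c\in\mathcal C$, we have $\sum_i(\theta_i-Y_i(u_i))_+\le s$, where $u_i,\theta_i$ are attached to $(z_i,c)$.
- **(G2)** All but at most $m_0$ vertices $i$ satisfy, for every $b\ne z_i$,
$$\sum_{j\ne i}\log\frac{\pi_{bz_j}(X_{ij})}{\pi_{z_iz_j}(X_{ij})}\le-\beta\,d(z_i,b).$$

We show that $Z$ is good w.h.p.

For (G1), condition on a typical $Z=z$ and fix $c$. Let $a=z_i$, $y=\log(R/\lambda_a)$ and $\Xi_i=Y_i(y)-\langle(R-\lambda_a)y\rangle$. Since $u_i=-\mu y/2$, we have $\theta_i-Y_i(u_i)=\mu\Xi_i/2$. Only vertices with $\mu>0$ contribute. For them,
$$\log\mathbb Ee^{\Xi_i}\le(1+\delta)\langle\lambda_a(e^y-1-y)\rangle-\langle(R-\lambda_a)y\rangle\le-(1-O(\delta))K_a.$$
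By (7), these expectations sum to $o(s)$. By (1), $\mathbb E\exp(\frac12\sum(\Xi_i)_+)\le e^{o(s)}$, the sum being over the same vertices. So (G1) fails at $c$ with probability at most $e^{-s/\nu+o(s)}$. By (A1), this survives the union over $\mathcal C$.

For (G2), a label with $d(z_i,b)\ge4L$ violates the inequality with probability at most $e^{\beta d/2}(1-d/n)^{n-1}\le n^{-3}$. By (2), the probability that some closer label violates it is $O(n^{4\beta}e_n)$. The expected number of violating vertices is thus $o(m_0)$, and Markov's inequality applies.

Since $(Z',X)$ has the law of $(Z,X)$, the vector $Z'$ is also good w.h.p. Write $\alpha(z)=\prod_i\alpha_{z_i}$, and let $P_z$ be the law of $X$ given $Z=z$. The probability that $Z=z$, $Z'=z'$ and both are good is at most
$$\Omega(z,z')=\sum_X\min\{\alpha(z)P_z(X),\ \alpha(z')P_{z'}(X)\}\,\mathbf 1\{z,z'\text{ good for }X\}.$$
We give three bounds on $\bar\Omega=\Omega/\sqrt{\alpha(z)\alpha(z')}$, for typical $z,z'$.

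The first uses only the affinity. The terms $i=j$ contribute $o(D)$ to $D$: matched vertices contribute $O(D/s)$, and the others at most $r=o(D)$ by Proposition 3.1. Therefore
$$\bar\Omega\le\sum_X\sqrt{P_zP_{z'}}\le e^{-D/3}.\tag{9}$$

### A.3. Upper bounding $\bar\Omega$ through the unmatched classes

Split the vertices as follows, and give them weights $\omega_i,\omega_i'$.

| Set | Class in $z$ | Class in $z'$ | $\omega_i$ | $\omega_i'$ |
|---|---|---|---|---|
| $V_0$ | matched | matched | $0$ | $0$ |
| $V_1$ | matched | unmatched | $1$ | $0$ |
| $V_2$ | unmatched | matched | $0$ | $1$ |
| $V_3$ | unmatched | unmatched | $1/2$ | $1/2$ |

A *row group* is the intersection of a class of $z'$ with $V_1$ or with $V_3$. Lemma A.2, applied to its labels $z_i$, gives it a centre $c$. For $i$ in the group, let $u_i,\varphi_i,\theta_i,\mathcal E_i$ be attached to $(z_i,c)$, and let $\bar\varphi_i$ be the mean of $\varphi$ over the group.

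A *column group* is the intersection of a class of $z$ with $V_2$ or with $V_3$. It is treated in the same way using $z'$, and its quantities carry a prime.

Splitting a set does not increase its total variance. Proposition 3.1 and Lemma A.2 thus give
$$\sum_{\text{groups}}|G|v_G\le3D,\qquad\sum_i\Big(\|u_i\|^2+\langle(\varphi_i-\bar\varphi_i)^2\rangle\Big)\le CD,\tag{10}$$
and likewise with primes. We claim that
$$\bar\Omega\le\exp\Big(-\sum_i(\omega_i\mathcal E_i+\omega_i'\mathcal E_i')+C(\sqrt f+\eta)D\Big).\tag{11}$$

**Tilting.** For a pair $i,j$, write $P=\pi_{z_iz_j}$ and $P'=\pi_{z_i'z_j'}$. For functions $w,w'$ on $\{0,1\}$, define the convex function
$$\begin{aligned}\Phi_{ij}(w,w')&=\sum_x\big[\sqrt{PP'}e^{w+w'}-Pw-P'w'\big]-1\\&=\tfrac12\sum_x\big[-(\sqrt Pe^w-\sqrt{P'}e^{w'})^2+P(e^{2w}-1-2w)+P'(e^{2w'}-1-2w')\big].\end{aligned}$$
If both vectors are good, (G1) applied to the at most $4T$ groups gives
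$$\sum_i\omega_i(Y_i(u_i)-\theta_i)+\sum_i\omega_i'(Y_i'(u_i')-\theta_i')+4Ts\ge0.$$
Bound the indicator in $\Omega$ by the exponential of this expression, and the minimum by the geometric mean. The sum over $X$ factorizes, and $\log y\le y-1$ yields
$$\log\bar\Omega\le4Ts-\sum_i(\omega_i\theta_i+\omega_i'\theta_i')+\sum_{i<j}\Phi_{ij}(w_{ij},w_{ij}').\tag{12}$$
Here $w_{ij}=\omega_iu_i(z_j,\cdot)+\omega_ju_j(z_i,\cdot)$, and $w_{ij}'$ is its primed version. By Proposition 3.1, $Ts=o(D)$.

**Removing small terms.** Delete the terms $u_i(z_j,\cdot)$ with $j\in V_1$, and the terms $u_i'(z_j',\cdot)$ with $j\in V_2$. The set $V_1$ fills at most a fraction $f$ of each class of $z$, and $V_2$ at most a fraction $f$ of each class of $z'$. By (10), the squares of the deleted terms, weighted by $P$, sum to at most $CfD$.

The partial derivatives of $\Phi_{ij}$ at coordinate $x$ are bounded by $C(\sqrt P|\sqrt P-\sqrt{P'}|+P|w|+P|w'|)$. By Cauchy–Schwarz and (10), the deletion changes (12) by at most $C\sqrt fD$.

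**Passing to rectangles.** For vertex sets $A,B$, write
$$[A,B]=\sum_{i\in A,\,j\in B}\Phi_{ij}\big(u_i(z_j,\cdot),\ u_j'(z_i',\cdot)\big).$$
A circle on a set means that the corresponding argument is replaced by zero. After the deletion, pairs inside $V_0$, $V_1$ or $V_2$ contribute $\Phi_{ij}(0,0)\le0$. By convexity, the other pairs contribute at most
$$\begin{aligned}&[V_1,V_0^\circ]+[V_1,V_2]+[V_0^\circ,V_2]\\&+\tfrac12\big([V_1,V_3]+[V_1,V_3^\circ]+[V_3,V_2]+[V_3^\circ,V_2]\big)\\&+\tfrac12\big([V_3,V_0^\circ]+[V_0^\circ,V_3]+[V_3,V_3]\big)+o(D).\end{aligned}$$
The term $o(D)$ compensates for the diagonal of $[V_3,V_3]$, since
$$-\Phi_{ii}\le C\big(h(\pi_{z_iz_i},\pi_{z_i'z_i'})+(\|u_i\|^2+\|u_i'\|^2)/s\big).$$

Split each bracket into rectangles on which $z_i'$ and $z_j$ are constant. On such a rectangle, $\sqrt Pe^w$ depends only on $i$, and $\sqrt{P'}e^{w'}$ only on $j$. By (6),
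$$[A,B]\le-\sum_{i\in A,\,j\in B}\big(g_i(z_j)+g_j'(z_i')\big),$$
where the term of a circled set is omitted and
$$g_i(l)=\tfrac12\sum_x\big[(\varphi_i-\bar\varphi_i)^2-\lambda_{z_i}(e^{2u_i}-1-2u_i)\big](l,x).$$
Adding the brackets gives the upper bound
$$-\sum_i\omega_i\sum_{j\notin V_1}g_i(z_j)-\sum_j\omega_j'\sum_{i\notin V_2}g_j'(z_i').$$

The number of $j\notin V_1$ with $z_j=l$ is $(1+O(f+\delta))n\alpha_l$, and similarly for $z'$. By (10), replacing it by $n\alpha_l$ costs $C(f+\delta)D$. By Lemma A.2, replacing $\bar\varphi_i$ by $\sqrt c$ then costs $C\eta D$. Identity (8) now turns (12) into (11).

### A.4. Upper bounding $\bar\Omega$ through the isolated errors

Let $S=\{i\in V_0:z_i'\ne\sigma(z_i)\}$. We claim that for every $A>0$ there is $C_A$, independent of $f$, with
$$\bar\Omega\le n^{-A|S|}\exp\big(C_A(fD+m_0L)\big).\tag{13}$$

For $i\in S$, put $a=z_i$ and $b=\sigma^{-1}(z_i')\ne a$. Define
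$$W_i=\sum_{j\ne i}\Big[\log\frac{\pi_{\sigma(b)z_j'}}{\pi_{bz_j}}-\log\frac{\pi_{\sigma(a)z_j'}}{\pi_{az_j}}\Big](X_{ij}).$$
If $i$ satisfies the inequality of (G2) for both vectors, then $W_i\ge\beta d(a,b)$. So if both vectors are good, some $S'\subset S$ with $|S'|\ge|S|-2m_0$ satisfies $W\ge\beta\Gamma$, where
$$W=\sum_{i\in S'}W_i,\qquad\Gamma=\sum_{i\in S'}d(a,b)\ge\varepsilon L|S'|/3.$$

The set $S$ fills at most a fraction $f$ of each class of either vector. By (5), $\sum_{i\in S}(\Delta_a+\Delta_b)\le4fD$. Under (A3), any three edge laws satisfy
$$\mathbb E_P\log^2\frac{P''}{P'}\le Ch(P',P''),\qquad\mathbb E_P\log\frac{P''}{P'}\le C\sqrt{h(P,P')\,h(P',P'')}.$$
The second inequality follows from $\mathbb E_{P'}\log(P''/P')\le0$ and Cauchy–Schwarz.

Under $P_z$, the variable $W$ is a sum of bounded independent terms, one for each edge. Hence, for every fixed $y>0$,
$$\log\mathbb Ee^{yW}\le Cy\sqrt{fD\Gamma}+C_yfD\le y\beta\Gamma/2+C_y'fD.$$
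Take $y$ large, and apply Markov's inequality and a union bound over the at most $2^{|S|}$ sets $S'$. This bounds $\Omega/\alpha(z)$ by the right side of (13). By symmetry the same holds for $\Omega/\alpha(z')$, which proves (13).

### A.5. Conclusion

Take $A=4/\kappa$. Multiply (11), (9) and (13), raised to the powers $1-\kappa$, $\kappa/2$ and $\kappa/2$. For $f$ and $\eta$ small enough,
$$\bar\Omega\le n^{-2|S|}\exp\Big(-(1-\kappa)\sum_i(\omega_i\mathcal E_i+\omega_i'\mathcal E_i')-\frac{\kappa D}8+Cm_0L\Big).$$
By Proposition 3.1, $\kappa D/16\ge c_0rL+sT$ for a constant $c_0>0$.

Call *pattern* the matching $\sigma$ together with the centres of all groups. There are at most $(Q+1)^Q|\mathcal C|^{4Q}\le e^{CQL}$ patterns. For a fixed pattern,
$$\Omega\,e^{\kappa D/16}\le e^{Cm_0L-sT}\prod_i\sqrt{\alpha_{z_i}\alpha_{z_i'}}\;\varpi(z_i,z_i').$$
Here $\varpi=1$ on matched pairs, and $\varpi=n^{-2}$ on the other pairs of type $V_0$. On the remaining pairs, $\varpi=n^{-c_0}e^{-(1-\kappa)(\omega\mathcal E+\omega'\mathcal E')}$.

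By Lemma A.1, the pairs of type $V_1$ have total $\varpi$ at most $Tn^{-c_0+o(1)}$. The same holds for type $V_2$ and, by Cauchy–Schwarz, for type $V_3$. Also $\sum_a\sqrt{\alpha_a\alpha_{\sigma(a)}}\le1$. Therefore
$$\sum_{a,b}\sqrt{\alpha_a\alpha_b}\,\varpi(a,b)\le1+\frac1n+\frac TQ,$$
whose $n$-th power is at most $e^{1+sT}$. Summing over patterns,
$$\sum_{z,z'}\Omega(z,z')\,e^{\kappa D(z,z')/16}\le e^{C(Q+m_0)L}.$$
Markov's inequality gives the bound on $D(Z,Z')$. Proposition 3.1 gives the bound on $\mathrm{Err}$. ∎

### A.6. Proofs of the lemmas

*Proof of Lemma A.1.* The central step adapts the straight-line bound of Shannon, Gallager and Berlekamp (1967), which was used for Poisson channels by Wyner (1988).

Put $R_a=R(a,c)$, $k_a=\mathrm{KL}(R_a,\lambda_a)$ and $I_a=\mathrm{KL}(R_a,c)$. Labels with $\mathcal E>2L$ contribute at most 1 to the sum. The others have $k_a\le K_a$ and $k_a+I_a\le4L$.

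Fix a small $\vartheta>0$. Split these labels into $O(\vartheta^{-3})$ sets, on each of which $K_a,k_a,I_a$ vary by at most $\vartheta L$. For such a set $B$, put
$$H=\log|B|,\qquad K=\min K_a,\qquad k=\max k_a,\qquad I=\max I_a.$$
If $H\le3\vartheta L$, the set contributes at most $n^{3\vartheta}$. Otherwise we prove below that
$$k+(I-H)_+\ge K+(\varepsilon/2-5\vartheta)L.\tag{14}$$
Since $k\le K+\vartheta L$, this forces $I>H$ for small $\vartheta$. By (7), $K\ge H$. Hence $k+I\ge2H+\varepsilon L/3$, and $\mathcal E\ge H+\varepsilon L/8$ on $B$. As $\kappa\mathcal E\le\varepsilon L/8$, the set $B$ contributes at most 1. Since $\vartheta$ is arbitrary, the lemma follows.

To prove (14), observe under label $a$ a Poisson process with intensity $n\alpha_l\lambda_a(l,x)$ per unit time, up to time $t_*=1+n^{-1/3}$. Applying the oracle rule to its first $n-1$ points gives a decoder with errors at most $e(a)+n^{-10}\le2e^{-K-\varepsilon L/2}$ on $B$. Cut the time at
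$$\tau=\min\{1,(H-2\vartheta L)/I\},$$
and put $\varsigma=\exp(-(1-\tau)(k+I)-\vartheta L)$. Given the data before $\tau$, call $a\in B$ *safe* if the conditional error under $a$ is below $\varsigma$.

*Fewer than $n^\vartheta/4$ labels are safe.* Take any $m=\lceil n^\vartheta/4\rceil$ labels of $B$. The mean of $d(a,b)$ over their ordered pairs is at most twice the mean of $d(\lambda_a,c)$, hence at most $k+I$.

Divide $[\tau,t_*]$ into $J=\lceil12/\vartheta\rceil$ periods of length $\tau'$. Over one period, the affinity of two labels is $e^{-\tau'd(a,b)}$. By Jensen's inequality, the affinities sum to at least $m^2e^{-\tau'(k+I)}\ge m^2n^{-\vartheta/2}$.

For $y_1\ge\dots\ge y_m\ge0$, Cauchy–Schwarz gives the inequality of Arikan (1996):
$$\Big(\sum_j\sqrt{y_j}\Big)^2\le(1+\log m)\sum_j(2j-1)y_j=(1+\log m)\sum_{j,j'}\min(y_j,y_{j'}).$$
Apply it to the likelihoods and integrate. The diagonal terms total $m$, which is negligible. So two distinct labels have one-period overlap $\int\min$ at least $o=e^{-\tau'(k+I)}/(2L)$.

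At least half of this overlap lies in a region where one fixed likelihood of the two is the smaller. Over $J$ periods, their overlap is therefore at least $(o/2)^J>2\varsigma$. Their conditional errors sum to at least this overlap, so they are not both safe.

*The true label is often unsafe.* Let $\mathsf P_a,\mathsf R_a,\mathsf C$ be the Poisson laws on $[0,\tau]$ with profiles $\lambda_a,R_a,c$. Let $G_a$ be the event
$$\log\frac{d\mathsf R_a}{d\mathsf P_a}\le\tau k+\vartheta L,\qquad\log\frac{d\mathsf R_a}{d\mathsf C}\le\tau I+\vartheta L.$$
Under $\mathsf R_a$, these log-ratios have means $\tau k_a$ and $\tau I_a$, and variances $O(L)$. Thus $\mathsf R_a(G_a)\ge1/2$. On the other hand,
$$\sum_{a\in B}\mathsf R_a(G_a,\ a\text{ safe})\le e^{\tau I+\vartheta L}n^\vartheta/4\le|B|/4.$$
It follows that $\sum_{a\in B}\mathsf P_a(a\text{ unsafe})\ge\frac14|B|e^{-\tau k-\vartheta L}$. The mean error of the decoder on $B$ is thus at least $\frac14\exp(-k-(1-\tau)I-2\vartheta L)$. Since $(1-\tau)I\le(I-H)_++2\vartheta L$, this proves (14). ∎

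*Proof of Lemma A.2.* The profile $R(a,c)$ minimizes $\mathrm{KL}(R,c)$ plus a convex function not depending on $c$. Comparing the optimality conditions at $c$ and $c'$ gives
$$\langle(R-R')(\log R-\log R')\rangle\le\langle(R-R')(\log c-\log c')\rangle.$$
Consequently,
$$\|\log R-\log R'\|\le C\|\log c-\log c'\|.\tag{15}$$

By Brouwer's theorem, the map $c\mapsto\frac1m\sum_iR(a_i,c)$ has a fixed point $c^*\in\mathcal K$. At $c^*$, the mean of the $\varphi(a_i,c^*)$ is exactly $\sqrt{c^*}$.

Let $t_i$ be the corresponding exponents, and let $w_i=\log(\lambda_{a_i}/c^*)$. Then $\sum_i(e^{t_iw_i}-1)=0$ at each coordinate. So a weighted mean of the $w_i$, with weights between two positive constants, vanishes there. This gives $\frac1m\sum_i\|w_i\|^2\le Cv$.

We approximate $c^*$ by Maurey's sampling method (Pisier, 1981). Let $M$ be a large even constant. Draw $M$ indices independently and uniformly, and round their exponents to multiples $\tilde t_i\in[1/2,1]$ of $1/M$. At each coordinate, define $c\in\mathcal K$ by $F(\log c)=1$, where
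$$F(y)=\frac1M\sum_{i\text{ drawn}}(\lambda_{a_i}e^{-y})^{\tilde t_i}.$$
On the relevant range $F'\le-1/C$, so $|\log c-\log c^*|\le C|F(\log c^*)-1|$. The sampling variance and the rounding error give $\mathbb E\|F(\log c^*)-1\|^2\le Cv/M$.

Some draw therefore has $\|\log c-\log c^*\|^2\le Cv/M$. With (15), this gives both conclusions for large $M$. At most $(QM)^M$ centres arise in this way. ∎

## Appendix B. Proof of Theorem 4.1

Complementing the graph if necessary, assume $p\ge q$. Probability bounds are conditional on a typical $Z$.

### B.1. Sufficiency

We first find the classes approximately, and then classify each vertex. Hajek, Wu and Xu (2017) use such a scheme for one hidden class.

**Preliminaries.** The function $t\mapsto c_t$ is concave and nonnegative, and the denominator of $\Theta_n$ increases with $t$. At an arbitrarily small relative loss, we may thus keep $t$ bounded away from 1.

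Let $p'=p-\eta(p-q)$ and $q'=q+\eta(p-q)$. We have $c_t(p,q)=\sum_xF_t(p(x),q(x))$, where $F_t(u,v)=tu+(1-t)v-u^tv^{1-t}$. This function is homogeneous, and $F_t(u,v)/(u-v)^2$ extends to a positive continuous function on $\{u+v=1\}$, jointly in $t$. Hence $c_t(p',q')/c_t(p,q)\to1$ uniformly as $\eta\to0$.

We can therefore fix small constants $\varepsilon,\eta>0$, and choose $t=t_n\in[1/2,1)$, so that $c'=c_t(p',q')$ satisfies
$$sc'\ge(1+\varepsilon)\big(tL+(1-t)\log Q\big).\tag{16}$$

For a set $F$ of pairs, let $\Lambda(F)=\sum_F\log(p'(X_{ij})/q'(X_{ij}))$. Call $F$ *low* if its mean edge probability is at most $q'$, and *high* if it is at least $p'$. The inequality of arithmetic and geometric means gives
$$\mathbb Ee^{t\Lambda(F)}\le e^{-c'|F|}\quad(F\text{ low}),\qquad\mathbb Ee^{-(1-t)\Lambda(F)}\le e^{-c'|F|}\quad(F\text{ high}).\tag{17}$$

Put $\tau=(L+\log Q)/s$, and say that $F$ *passes* if $\Lambda(F)\ge\tau|F|$. By (16), $c'-(1-t)\tau\ge\varepsilon L/(2s)$. Therefore:

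- a high set fails with probability at most $\exp(-|F|\varepsilon L/(2s))$;
- a low set passes with probability at most $\exp(-|F|(\tau+\varepsilon L/(2s)))$.

**Approximate classes.** Let $F(A,B)$ be the set of pairs $\{i,j\}$ with $i\in A$, $j\in B$ and $i\ne j$. Call $U$ a *candidate* if $\big||U|-s\big|\le2\delta s$ and $F(A,B)$ passes for all $A,B\subset U$ of sizes at least $\eta s/4$.

There are $e^{O(s)}$ pairs $A,B$ of such sizes in which each set lies within one true class. For each of them, the test gives the wrong answer with probability at most $e^{-sL/C}$. So w.h.p. every true class is a candidate, also after removal of any one vertex, and no candidate has $\eta s/4$ vertices in each of two classes.

Let $U_0$ be the set of vertices of $U$ whose class meets $U$ in fewer than $\eta s/4$ vertices. Suppose that $m=|U_0|\ge\eta s/4$. The set $F(U_0,U)$ has at least $m(|U|-1)/2$ pairs, of which at most $m\eta s/8$ lie within classes. It is thus low, and passes with probability at most $\exp(-m(\log Q+\varepsilon L/5))$.

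The set $U\setminus U_0$ lies in at most $8/\eta$ classes. The number of such sets $U$ is therefore at most $\binom nme^{O(s)}\le Q^me^{O(s)}$. By a union bound, w.h.p. every candidate has all but $\eta s/4$ of its vertices in one true class.

**Classifying a vertex.** For each $i$, use the graph without $i$ to partition the other vertices into $Q$ candidates. On the events above this is possible, and these candidates approximate distinct true classes.

Condition on the graph without $i$, assuming that this partition has the approximation property. Let $\Lambda_b$ be the score of the pairs joining $i$ to the candidate approximating class $b$. These scores are independent. The set of pairs is high for $b=a=Z_i$, and low otherwise.

Assign $i$ to the candidate with the largest score. We use the bound of Gallager (1965), with $\varrho=(1-t)/t\le1$. By Jensen's inequality and (17), the probability of error is at most
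$$\mathbb E\Big(\sum_{b\ne a}e^{t(\Lambda_b-\Lambda_a)}\Big)^\varrho\le\exp\Big(-\frac{(1-2\delta)sc'-(1-t)\log Q}t\Big)\le n^{-1-\varepsilon/2}.$$
Thus w.h.p. every vertex selects the right candidate. Two vertices are then in the same class exactly when their selected candidates share more than $s/2$ vertices.

### B.2. Necessity

Let $\psi(t)=-\log(1-c_t(p,q))$. By the hypothesis and (A1), $c_t=o(1)$. So there is $\varepsilon>0$ with
$$s\psi(t)\le(1-\varepsilon)\big(tL+(1-t)\log Q\big)\qquad(1/2\le t<1).$$
Put $\ell=\log(p(\cdot)/q(\cdot))$. Fix a vertex $i$ of class $a$, and let $\Lambda_b=\sum_{j\ne i,\,Z_j=b}\ell(X_{ij})$. Moving $i$ to class $b$ multiplies the likelihood by $e^{\Lambda_b-\Lambda_a}$.

Let $t\in[1/2,1-\varepsilon/2]$, and consider the edge law proportional to $p(x)^tq(x)^{1-t}$. Under it, $\ell$ is finite and has mean $-\psi'(t)$. Concavity and nonnegativity of $\psi$ give $s|\psi'(t)|=O(L)$. The variance of $\ell$ is $O(c_{1/2})=O(L/s)$, because
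$$u^tv^{1-t}\log^2(u/v)\le C_\varepsilon(\sqrt u-\sqrt v)^2.$$

By Chebyshev's inequality, under this law each $\Lambda_b$ lies with probability at least $1/2$ in a common window of width $o(L)$ around $-s\psi'(t)$. Now change measure back. The score $\Lambda_a$ lies in the window with probability at least $e^{-k-o(L)}$, and each other score with probability at least $e^{-I-o(L)}$, where
$$k=s(\psi+(1-t)\psi'),\qquad I=s(\psi-t\psi')\ge0,\qquad tk+(1-t)I=s\psi.$$
The scores are independent. Hence $Y_i=\min(1,\max_{b\ne a}e^{\Lambda_b-\Lambda_a})$ satisfies
$$\mathbb EY_i\ge\exp\big(-k-(I-\log Q)_+-o(L)\big).$$

Choose $t=1/2$ if $I(1/2)\ge\log Q$. Otherwise choose $t$ with $I(t)=\log Q$, if there is one in $[1/2,1-\varepsilon/2]$. In both cases,
$$k+(I-\log Q)_+=\frac{s\psi-(1-t)\log Q}t\le(1-\varepsilon)L.$$
In the remaining case take $t=1-\varepsilon/2$. Then $I<\log Q$ by continuity, and $k\le s\psi/t\le(1-\varepsilon/2)L$.

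In all cases $\sum_i\mathbb EY_i\ge n^{\varepsilon/3}$. By (1),
$$\mathbb Ee^{-\sum_iY_i}\le\prod_i(\mathbb Ee^{-2Y_i})^{1/2}\le\exp\Big(-\tfrac14\sum_i\mathbb EY_i\Big),$$
so $\sum_iY_i\to\infty$ in probability.

Moves of distinct vertices produce distinct partitions into $Q$ nonempty classes, and all such partitions have equal prior weight. The posterior probability of the true partition is therefore at most $1/(1+\sum_iY_i)$. Its expectation tends to zero, and equals the expected sum of the squared posterior probabilities of all partitions. Hence the largest posterior probability tends to zero in mean. This mean is the best possible probability of exact recovery. ∎
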